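# Self-tuned relaxation oscillations and an explicit law of negative strain rate sensitivity in the Portevin–Le Chatelier effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jerky flow is commonly attributed to a flow stress that falls as the strain rate rises. In the Ananthakrishna model, this negative strain rate sensitivity has so far been read from simulations or inferred from the shape of an orbit. We prove it in the limit of a soft machine and still slower solute kinetics. The steady states of the model have positive sensitivity at every rate. However, over an explicit range of rates, almost every solution tunes its density of solute-carrying dislocations to the value at which slip is marginally stable. This fixes a time-averaged flow stress, in closed form, as a strictly decreasing function of the applied rate, whether or not the serrations are periodic. Above this range every solution becomes steady. The ordinary mean stress is also shown to fall with the rate. The analysis rests on a slow manifold that has a true repelling branch.

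PACS numbers: 62.20.-x, 05.45.-a, 83.50.-v

## I. INTRODUCTION

Many alloys, when pulled at a constant rate within a window of rates and temperatures, deform by alternating periods of loading and sudden stress drops. This is the Portevin–Le Chatelier effect. Since the work of Penning [1] it has been tied to a negative strain rate sensitivity (SRS) of the flow stress. Constitutive theories either postulate such a flow curve or obtain it as the steady response of an ageing law [2,3].

The model of Ananthakrishna and coworkers [4] instead follows three dislocation densities and the stress. A negative SRS was found in it numerically, by recording the stress at a small fixed strain. Rajesh and Ananthakrishna [5] explained its relaxation oscillations by a bent slow manifold with no repelling part. They matched the stages of a computed cycle with the stable branches of the SRS, and inferred the negative branch as a line drawn through the unstable fixed point. The same picture was applied to mixed-mode oscillations [6], and later to the spatially extended model [7,8]. These arguments rely on computed orbits and order of magnitude estimates. As far as we know, no decreasing relation between stress and applied rate has been derived for the model.

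There is a real obstacle to such a derivation. The steady states have positive SRS at every rate, so a lasting negative SRS must belong to averages over the serrations. These can be periodic or chaotic, and several attractors can coexist [6]. Three questions arise:

1. Does the model have an unstable branch at all?
2. Is some average of the stress common to all serrated solutions at a given rate?
3. If so, by what law does it depend on the rate?

We answer these questions when the stress evolves slowly and the solute kinetics is slower still. The slowest variable then settles at the threshold between steady slip and stick-slip motion, and an exact identity converts this threshold into a flow curve.

Feedback tuning to an instability is a known idea in other settings [9,10], and the threshold here is a canard point of the kind studied in Refs. [11,12]. We use the averaging method of Artstein and Vigodner [13] and a reflection argument of the type introduced by Filippov [14]. What is new is the flow law, and the proof that it holds for all initial states outside a set of measure zero.

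Section II introduces the model and the flow stress. Section III describes the slow manifold, and Section IV the oscillations at a fixed density of solute-carrying dislocations. Section V states and proves the flow law. Section VI contains the discussion. Two inequalities are proved in the Appendix.

## II. THE MODEL AND ITS FLOW STRESS

Let $x$, $y$ and $z$ be the scaled densities of mobile, immobile and solute-carrying (Cottrell type) dislocations, and let $\phi$ be the scaled stress. They obey [4,5]

$$\dot x=\phi^m x-ax-bx^2-xy+y,\tag{1}$$
$$\dot y=b\,(bx^2-xy-y+az),\tag{2}$$
$$\dot z=c\,(x-z),\tag{3}$$
$$\dot\phi=d\,(e-\phi^m x).\tag{4}$$

Here $e$ is the applied strain rate, $d$ the elastic modulus, $c$ the rate of the solute kinetics, and $b$ the parameter $b_0$ of Ref. [5]. All parameters are positive. Initial states have $x,\phi>0$ and $y,z\ge0$, and these inequalities persist. We write $u=\phi^m$ for the dislocation velocity and $p=ux$ for the plastic strain rate.

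There is one steady state $P_s$. It has $x=z=z_s$ and

$$u_s=\frac{2z_s(a+bz_s)}{1+z_s},\qquad e=z_su_s.\tag{5}$$

Both expressions increase with $z_s$, so *the steady-state SRS is always positive.*

We need bounds that survive when $c$ and $d$ are small. Let $c\le d\le1$ and put

$$V=2x+\frac yb-\ln x+\frac1d\Big[2\phi-k\int_0^\phi\frac{\mathrm ds}{1+s^m}\Big].$$

Direct differentiation gives

$$\dot V=2e+a+az-u+(b-2a)x-bx^2-y\Big(3x-2+\frac1x\Big)-k\,\frac{e-ux}{1+u}.\tag{6}$$

Note that $3x-2+1/x>1$, that $ux/(1+u)\le x$, and that $u+ke/(1+u)\ge2\sqrt{ke}-1$. Hence, for a large fixed $k$, the function $V+2az/c$ decreases at rate at least 1 outside a compact subset of $\{x>0;\ y,z,\phi\ge0\}$ that is independent of $c$ and $d$. Its sublevel sets are compact. Solutions therefore exist for all time, and eventually $V+2az/c\le C/c$. Since $V\ge-C/d$, this bounds $z$ by a constant $\bar z$.

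With $z\le\bar z$ and a larger $k$, the same reasoning applies to $V$ alone. It gives $V\le C/d$, which bounds $\phi$. Then Eq. (1) bounds $x$, Eq. (2) bounds $y$, and Eq. (4) keeps $\phi$ away from zero. Thus *every solution eventually has $z\le\bar z$ and $(x,y,\phi)$ in a closed box $B$, both independent of $c$, $d$ and the solution.*

Let $\langle\cdot\rangle_T$ denote the time average over $[0,T]$. We define the flow stress by

$$\sigma_T=\langle\phi^{-m}\rangle_T^{-1/m}.$$

By Eqs. (3) and (4), both $x-z$ and $e\phi^{-m}-x$ are time derivatives of bounded quantities. Consequently

$$e\,\sigma_T^{-m}=\langle x\rangle_T+O(1/T)=\langle z\rangle_T+O(1/T).\tag{7}$$

This is Orowan's relation: $\sigma_T$ is the stress at which the mean mobile density carries the applied rate. By Jensen's inequality, the ordinary mean stress satisfies

$$\langle\phi\rangle_T\ge\sigma_T.\tag{8}$$

## III. SLOW MANIFOLD AND THE MARGINAL STATE

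We call the equations with $c=0$ the *frozen system*, and those with $c=d=0$ the *fast system*. Unlike Ref. [5], we treat both $x$ and $y$ as fast. For each $z>0$, the equilibria of the fast system form a curve $S$ given by

$$y=\frac{bx^2+az}{x+1},\qquad u=G(x,z)=a+\frac{2bx^2}{x+1}+az\,g(x),\qquad g(x)=\frac{x-1}{x(x+1)}.\tag{9}$$

On this curve

$$p=ax+\frac{2bx^3}{x+1}+az\,\frac{x-1}{x+1},\tag{10}$$

which increases with $x$, and also with $z$ when $x>1$. The frozen system thus has a single equilibrium $P(z)$, located where $p=e$. We denote its density and stress by $x_0(z)$ and $\phi_0(z)$. For $e>a+b$, which will always hold, $x_0>1$ and $x_0$ decreases with $z$. The steady state is the solution of $x_0(z)=z$.

On $S$, the Jacobian of the fast system has trace $-\tau$ and determinant $\Delta$, where

$$\tau=b(2x+1)+\frac yx>0,\qquad \Delta=bx(x+1)G_x.\tag{11}$$

So points with $G_x>0$ are sinks and points with $G_x<0$ are saddles. After division by $x$, the fast vector field has divergence $-b-y/x^2-b(x+1)/x<0$. By Dulac's criterion it has no periodic orbits and no loops of separatrices. By the Poincaré–Bendixson theorem, every half-orbit that stays in a bounded part of the quadrant converges to an equilibrium.

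To locate the folds, put

$$N(x)=x^2-2x-1,\qquad R(x)=\frac{2x^2(x+2)}{N(x)}=2x+8+\frac{18x+8}{N(x)}.$$

Then $x^2(x+1)^2G_x=2bx^3(x+2)-azN$. Folds therefore occur where $az=bxR(x)$ with $x>1+\sqrt2$. In this range the derivative of $xR(x)$ has the sign of $x^2-3x-3$, so $xR(x)$ has a single minimum, at a point below 4.

Once $az/b$ exceeds this minimum there are two folds, $x_1(z)<4$ and $x_2(z)$, with velocities $u_1>u_2$ and stresses $\phi_1>\phi_2$. Both $x_2$ and $u_2$ increase with $z$. The folds divide $S$ into an attracting stick branch $S_-$ ($x<x_1$), a *repelling branch* $S_0$, and an attracting slip branch $S_+$ ($x>x_2$).

The slip state is marginal when $P(z)$ sits at the fold $x_2$. Denote this value of $z$ by $z_c$, and put $q=x_2(z_c)$. Equation (9) gives the marginal state in terms of $q$:

$$u_c=a+\frac{2bq^2(2q-3)}{N(q)},\qquad e=qu_c,\qquad z_c=\frac q\theta,\qquad \theta=\frac{a}{bR(q)}.\tag{12}$$

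We write $\phi_c=u_c^{1/m}$ and assume $q\ge20$ throughout. Both $e$ and $z_c$ increase with $q$, so Eq. (12) defines $q$ as a function of $e$. The central quantity of this paper is

$$v=\frac{e}{z_c}=\theta u_c=a\Big[\theta+\frac{2q-3}{q+2}\Big].\tag{13}$$

For $q\ge20$,

$$\frac{R'}{R}=\frac2q+\frac1{q+2}-\frac{2q-2}{N}>\frac3{q+2}-\frac2{q-2}>\frac{7}{(q+2)^2}.$$

Hence $\theta$ decreases with $q$. Moreover, $\mathrm dv/\mathrm dq=a[7/(q+2)^2-\theta R'/R]$, so *$v$ is a strictly decreasing function of $e$ as long as $\theta\ge1$.*

If $a/b\ge50$, then $\theta=1$ at a unique $q_*>20$. We call the corresponding rate $e_*$. Since $x_0(z_c)=\theta z_c$, the difference $z_s-z_c$ has the sign of $\theta-1$. At $e=e_*$ the marginal state is the steady state and $v=u_s$.

For $\theta>1$, define $z_+>z_c$ by $z_+u_2(z_+)=e$. If $z_c<z\le z_+$, then $z<e/a$. Equation (10) then bounds the plastic strain rate at the fold $x_1$ by $4a+26b+3e/5$, which is less than $e$ because $e>q(a+4bq)$. Thus $P(z)$ lies on $S_0$ for these $z$, and for slightly larger ones. In particular, its velocity at $z_+$ exceeds $u_2$. This gives $x_0(z_+)<z_+$, and so $z_c<z_s<z_+$.

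## IV. MECHANISM OF THE RELAXATION OSCILLATIONS

The slow drift of $z$ is governed by the mean of $x-z$ in the frozen system. By a *frozen measure* we mean an ergodic invariant probability measure of that system, at a given $z$, supported in $B$. We write $\langle\cdot\rangle$ for its averages. As in Eq. (7),

$$\langle x\rangle=e\langle\phi^{-m}\rangle.\tag{14}$$

The right side is bounded below on $B$, so $\langle x\rangle>z$ for $z$ up to some $z_{\min}>0$. We need only consider $z_{\min}\le z\le\bar z$.

In this section $\varepsilon>0$ is small and fixed, and $d$ is sufficiently small. Estimates are uniform in $z$, and "slow time" means time multiplied by $d$. We use two facts.

**(F1)** *In any slow time interval of fixed length, an orbit in $B$ spends all but a fraction $o(1)$ of its time within $o(1)$ of $S$.* Indeed, any limit as $d\to0$ of the occupation measures of such orbit pieces is invariant under the fast flow [13]. By Poincaré recurrence and Section III, it is carried by equilibria.

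**(F2)** *An orbit that comes close to a compact arc of sinks follows that arc according to $\dot\phi=d(e-p)$, with an error that vanishes with $d$ and the initial distance. If this motion leads to $P(z)$ within the arc, then $P(z)$ is a sink and the orbit converges to it.* This is Tikhonov's theorem, with its extension to infinite time [15].

We first treat the values of $z$ at which slip is stable, and then obtain a general upper bound.

**Lemma 1.** *For $z\le z_c-\varepsilon$, every frozen orbit in $B$ converges to the sink $P(z)$.*

*Proof.* The part $x\ge q$ of $S$ consists of sinks and contains $P(z)$. On the rest of $S$, $e-p$ has a positive lower bound. If an orbit never came close to the first part, (F1) would make $\phi$ grow without bound. So (F2) applies. ∎

**Lemma 2.** *For $z\ge z_c-\varepsilon$, every frozen measure has $\langle x\rangle\le\max\{x_0(z),\,e/u_2(z)\}+o(1)$.*

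*Proof.* At a velocity below both $u_2$ and $e/x_0$, the fast system has a single equilibrium, and $p<e$ there. Consider the point of the support at which $\phi$ is least. If its velocity were below both values by a fixed amount, then by (F1) $\phi$ would have increased during a short preceding slow interval. This contradicts minimality. The claim follows from Eq. (14). ∎

In the rest of this section $\theta>1$. Let $p_\pm(\phi)$ be the plastic strain rates on $S_\pm$, and define

$$\Gamma(z)=\int_{\phi_2}^{\phi_1}\big(e\phi^{-m}-z\big)\Big[\frac1{e-p_-}+\frac1{p_+-e}\Big]\mathrm d\phi.\tag{15}$$

The bracket is the slow time spent per unit stress on the stick-slip loop, which rises along $S_-$ and descends along $S_+$. Let $\Pi(z)$ be the integral of the bracket alone, that is, the period of the loop.

**Lemma 3.** *For $z_c+\varepsilon\le z\le z_++\varepsilon$, every frozen measure other than the point mass at $P(z)$ has $\langle x\rangle-z=\Gamma(z)/\Pi(z)+o(1)$.*

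*Proof.* An orbit near $S_+$ descends by (F2) to the level $\phi_2+\delta$, for any small $\delta$. Near this level each fast equilibrium either lies on $S_-$ or is close to the fold, where $p-e$ has a positive lower bound. Unless the orbit comes close to $S_-$, (F1) carries it below $\phi_2-\delta$, where only $S_-$ remains. In either case it reaches $S_-$ within a slow time $O(\delta)$. The passage from $S_-$ to $S_+$ at $\phi_1$ is the same with signs reversed.

Thus an orbit that comes close to a sink follows the loop forever. By Eq. (14) its averages are as claimed.

Now take any sequence of frozen measures with $d\to0$. Along a subsequence, their supports converge in the Hausdorff sense to a compact invariant set of the fast flow. If this set contains a sink, then orbits of positive measure follow the loop, and ergodicity gives the claim.

Suppose it contains no sink. Each stress level has at most one other equilibrium, and there are no separatrix loops. So the limit set lies in the closure of $S_0$. At the highest and lowest points of each support $\dot\phi=0$, that is, $p=e$. The limit set is therefore the single point $P$.

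Near $P$ the curve $S_0$ is normally hyperbolic. By Fenichel's theorem [15], all compact invariant sets in a fixed neighbourhood lie on an invariant arc. Since $P(z)$ is the only equilibrium on this arc, the support is $\{P(z)\}$ for small $d$. ∎

The delicate range is $z\approx z_c$. If large oscillations coexisted with a stable $P(z)$, a solution could return to $P(z)$ and follow it far into its unstable range. The next lemma excludes this.

**Lemma 4.** *There is a threshold $z_H(d)$, tending to $z_c$ as $d\to0$, with the following properties.*

*(a) For $z_c-\varepsilon\le z\le z_H$, every frozen measure has $\langle x\rangle>z$.*

*(b) For $z_H<z\le z_++\varepsilon$, the point $P(z)$ is hyperbolic. Its stable manifold is one-dimensional, and both of its branches leave $B$ in backward time.*

*Proof. Reduction.* At the fold, with $(z,d)=(z_c,0)$, one eigenvalue is $-\tau$ and the others vanish. We apply the center manifold theorem [16], with $z$ and $d$ as extra variables. It gives an invariant surface of fixed size, as smooth as needed in all variables, which contains the nearby equilibria. An orbit starting close to the surface stays close to an orbit on it for as long as the latter remains near the fold.

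Use $\xi=p-e$ and $\eta=\phi-\phi_0(z)$ as coordinates, so that $\dot\eta=-d\xi$ and $\dot\xi=f(\xi,\eta)$. At $(z_c,0)$ the function $f$ vanishes on $S$, which is a graph $\eta=F(\xi)$ with $F'(0)=0<F''(0)$. On this graph $f_\xi=-f_\eta F'$ equals the small eigenvalue $\lambda$ of the fast system. By Eq. (11), $\mathrm d\lambda/\mathrm d\xi<0$ at the fold, so $f_\eta>0$. For all nearby $(z,d)$ we can therefore write

$$\dot\xi=K(\xi,\eta)\,[\eta-F(\xi)],\qquad\dot\eta=-d\xi,\qquad K>0,\quad F(0)=0.\tag{16}$$

Let $\mu=F'(0)$. At $d=0$ it is a positive multiple of $G_x(x_0(z),z)$, whose derivative at $z_c$ is $G_{xx}x_0'+ag'(q)<0$. So $\mu$ decreases through zero at a single value $z_H(d)$.

*Asymmetry.* Define $\zeta$, with the sign of $\xi$, by $\zeta^2/2=\int_0^\xi s\,\mathrm ds/K(s,\eta)$. After multiplication by the positive factor $\zeta/\xi$, Eq. (16) becomes

$$\dot\zeta=\eta-H(\zeta,\eta),\qquad\dot\eta=-d\zeta,\qquad H=F(\xi)+d\,\zeta\zeta_\eta.\tag{17}$$

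Here $H(0,\eta)=0$, $H_\zeta(0,\eta)=\mu\sqrt{K(0,\eta)}$, and $H_{\zeta\zeta}>0$ near the origin.

At $(z_c,0)$, expand $F=F_2\xi^2+F_3\xi^3+\cdots$ and $K(\xi,0)=K_0+K_1\xi+\cdots$. On $\eta=0$ we then have $\xi=\sqrt{K_0}\,\zeta+K_1\zeta^2/3+\cdots$. The cubic coefficient of $H$ is

$$\tfrac13\sqrt{K_0}\,(2F_2K_1+3F_3K_0)=\tfrac13\sqrt{K_0}\;h'(0),\qquad h(\xi)=-\frac{\lambda}{\xi}=\frac{K(\xi,F(\xi))\,F'(\xi)}{\xi}.$$

The Appendix shows that $h'(0)>0$. Hence there is $k_0>0$ such that, in a fixed neighbourhood and whenever $\mu\ge0$,

$$H(\zeta,\eta)-H(-\zeta,\eta)\ge k_0\zeta^3\qquad(\zeta\ge0).\tag{18}$$

*Trapping.* Fix a small $\rho>0$, and let $(z,d)$ be close enough to $(z_c,0)$, with $\mu\ge0$. Consider an orbit of Eq. (17) that follows $S_+$ down through the level $\eta=\rho$.

While $\zeta>0$, its $\eta$ decreases, and $\zeta$ remains $O(\sqrt\rho)$ because $\dot\zeta<0$ to the right of $S_+$. Also $\dot\zeta\le\eta$ there, so the orbit would reach $\zeta=0$ before falling to $\eta=-\rho$. If it never reaches $\zeta=0$, it is already trapped.

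Otherwise, write its arc up to that moment as $\zeta=A(\eta)$, and consider the region $|\zeta|\le A(\eta)$, $\eta\le\rho$. The function $\psi=(A^2-\zeta^2)/2$ obeys

$$\dot\psi=\zeta\,[H(\zeta,\eta)-H(A,\eta)].$$

This vanishes on the right boundary, and by Eq. (18) it is nonnegative on the left one. The flow is thus tangent or directed inward along the whole curved boundary. The orbit can leave the region only through the top.

In the strip $\rho/2\le\eta\le\rho$ the arc is close to $S_+$, so $H(A,\eta)=\eta+o(1)$ and $A$ is bounded below. Equation (18) and the convexity of $H$ then give a positive lower bound for $\dot\zeta$ on $-A\le\zeta\le0$. An orbit entering the strip from below gains only $O(d)$ in $\eta$ before it crosses to $\zeta>0$, where $\eta$ decreases. It cannot cross back within the strip. So the top is never reached again.

It follows that a frozen orbit which follows $S_+$ down to the level $\phi_c+\rho$ stays below $\phi_c+2\rho$ ever after.

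*Part (a).* Suppose the support of a frozen measure reaches above $\phi_c+4\rho$. At levels above $\phi_c+3\rho$, $e-p$ has a positive lower bound on $S_-\cup S_0$. By (F1), the orbit through the highest point of the support must come close to $S_+$ above $\phi_c+3\rho$, since otherwise it would rise further. So do all nearby orbits. They then descend and never return, which contradicts Poincaré recurrence.

Equation (14) now gives $\langle x\rangle\ge e/(\phi_c+4\rho)^m$. For small $\rho$ this is close to $q=\theta z_c$, and so exceeds $z$.

*Part (b).* Near $z_c$, the linearization of Eq. (16) has trace $-K\mu>0$ and determinant $dK>0$. For $z\ge z_c+\varepsilon$, the point $P(z)$ is a saddle of the fast system and repels along $S_0$. In both cases one eigenvalue is negative and two have positive real part.

The stable manifold is a strong stable manifold, so it depends continuously on $(z,d)$, including at $d=0$. At $d=0$ and $z\ge z_c$, a branch that stayed in $B$ in backward time would tend to an equilibrium that is not a sink, hence to $P(z)$. This would be a separatrix loop, which is impossible. So both branches leave $B$. By compactness in $z$, they still do so for small $d$. ∎

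## V. NEGATIVE STRAIN RATE SENSITIVITY

We now let $z$ evolve. When $\theta>1$, it rises as long as slip is stable. It falls during stick-slip motion provided that

$$\Gamma(z)<0\qquad\text{for } z_c<z\le z_+.\tag{19}$$

The Appendix gives an explicit test. *If a value $q_0\ge20$ satisfies $\theta>1$ and*

$$\ln\frac{a(1+z_c/6)}{u_c}\ge\theta+(\theta-1)^{3/2},\tag{20}$$

*then Eq. (19) holds for all $q_0\le q<q_*$ and every $m>0$.*

**Theorem.** *Fix $a,b,m,e$ with $q\ge20$, and fix $\varepsilon_0>0$. In each of the two cases below there is $d_0>0$, and for every $d<d_0$ there is $c_0(d)>0$, such that the conclusion holds for all $0<c<c_0(d)$.*

*(i) Suppose that $\theta>1$ and Eq. (19) holds. Then $P_s$ has a two-dimensional stable manifold. Every solution that starts outside this set of measure zero satisfies, for all large $T$,*

$$|z(T)-z_c|<\varepsilon_0,\qquad|\sigma_T-v^{1/m}|<\varepsilon_0,\qquad\langle\phi\rangle_T>v^{1/m}-\varepsilon_0.\tag{21}$$

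*Its stress also drops below $\phi_c+\varepsilon_0$ at arbitrarily late times.*

*(ii) Suppose that $\theta<1$. Then every solution converges to $P_s$.*

*Proof.* Choose $\varepsilon$ small compared with $\varepsilon_0$, and fix $d$ so small that the relevant lemmas apply. Constants may now depend on $d$.

*Step 1: the drift of $z$.* Let $\mathcal K\subset B\times[0,\bar z]$ be a compact set in which every frozen measure has $\langle x\rangle>z$. We claim there are $T_0,\gamma>0$ such that, for small $c$, any solution staying in $\mathcal K$ for a time $T_0$ gains at least $c\gamma$ in $z$.

If not, there are solution pieces in $\mathcal K$, with $c\to0$ and length tending to infinity, on which the mean of $x-z$ has a nonpositive limit. Their occupation measures accumulate at an invariant measure of the frozen flow. One of its ergodic components has $\langle x\rangle\le z$, a contradiction.

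The same holds with signs reversed. Since $\dot z=O(c)$, the variable $z$ is driven out of any range in which $\langle x\rangle-z$ has a fixed sign, and can move back into it by only $O(c)$.

*Step 2: solutions that stay near $P(z)$.* Put $w=(x,y,\phi)-P(z)$. Consider a compact invariant set of the full system, and let $M$ be the maximum of $|w|$ on it.

At the extrema of $z$ we have $x=z$, so $|x_0(z)-z|\le M$. Since $x_0$ is decreasing, $|z-z_s|\le M$ on the whole set. It follows that $x-z=O(M)$ and

$$\dot w=Jw+O(M^2+cM),$$

where $J$ is the frozen Jacobian at $P(z_s)$. This matrix is hyperbolic, by Lemma 4 in case (i) and by Lemma 1 in case (ii). A solution bounded for all time therefore obeys $M\le C(M^2+cM)$, which forces $M=0$ if $M$ and $c$ are small.

Thus, for small $r$ and $c$, any solution with $|w|\le r$ at all large times converges to $P_s$.

*Step 3: case (i).* By Lemmas 1 and 4(a), all frozen measures with $z\le z_H$ have $\langle x\rangle>z$. By weak compactness of invariant measures, this remains true up to $z_H+2\kappa$ for some $\kappa>0$. By Lemma 2, all frozen measures with $z\ge z_++\varepsilon/2$ have $\langle x\rangle<z$. Step 1 then shows that every solution eventually has

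$$z\in I=[z_H+\kappa,\ z_++\varepsilon].$$

On $I$ the point $P(z)$ is uniformly hyperbolic. Choose $r$ so small that Step 2 applies, and so that a frozen orbit remaining within $r$ of $P(z)$ lies on its stable manifold. We claim that there are $r'>0$ and $T_1$ such that, for small $c$, a solution which has been in $B\times I$ for a time $T_1$ cannot pass from $|w|=r$ to $|w|=r'$.

Otherwise take counterexamples with $c\to0$, $r'\to0$ and $T_1\to\infty$. Place the time origin at the last instant with $|w|=r$. In the limit we obtain a frozen orbit with $|w(0)|=r$, whose past lies in $B$ and whose future stays within $r$ of $P(z)$. This contradicts Lemma 4(b).

Hence each solution either converges to $P_s$, or has $|w|\ge r'$ at all large times. The Jacobian at $P_s$ has three eigenvalues close to those of $J$, and a fourth equal to $c(x_0'-1)+O(c^2)<0$. So the first alternative defines a two-dimensional manifold.

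In the second alternative, the point masses at $P(z)$ are excluded. By Lemma 3 and Eq. (19), all remaining frozen measures with $z\ge z_c+\varepsilon$ have $\langle x\rangle<z$. (For $z>z_+$, $\Gamma$ is negative automatically.) Step 1 gives $z\le z_c+2\varepsilon$ eventually. Together with $z>z_H$ and Eqs. (7) and (8), this proves Eq. (21).

Finally, for $z$ close to $z_c$, no frozen orbit in $B$ stays above $\phi_c+\varepsilon_0$. By (F1) it would reach $S_+$, and by (F2) it would then descend. That region carries no frozen measure, so Step 1 applies to it vacuously. A solution remaining there would have unbounded $z$, which is impossible.

*Step 4: case (ii).* Now $z_s<z_c$. At $z=z_c$, both $x_0$ and $e/u_2$ equal $\theta z_c<z_c$, and both decrease with $z$. By Lemmas 1 and 2, $\langle x\rangle-z$ has the sign of $z_s-z$ for every frozen measure. Step 1 brings $z$ close to $z_s$.

There, by Lemma 1, the only nonempty compact invariant set of the frozen system in $B$ is $\{P(z)\}$. As $c\to0$, the limit sets of solutions accumulate on such sets. They therefore lie in $|w|<r$ for small $c$, and Step 2 completes the proof. ∎

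The limiting flow curve is thus

$$\sigma^m=\begin{cases}v(e), & e(q_0)\le e<e_*\quad\text{(strictly decreasing)},\\[2pt] u_s(e), & e>e_*\quad\text{(strictly increasing)},\end{cases}\tag{22}$$

and the two pieces meet at $e_*$. On the decreasing piece the flow is necessarily serrated: the stress repeatedly varies by at least $(\theta^{1/m}-1)\phi_c-2\varepsilon_0$.

The curve also rises at low rates. For $b\le a$, Eq. (6) with $k=0$ shows that the positive function $V+az/c$ has derivative at most $a+2e-u$. Hence $\sigma_T^m\le\langle u\rangle_T\le a+2e+O(1/T)$ for all $c$ and $d$, whereas $v>2a$.

The negative SRS does not depend on our choice of average. Take $e$ on the decreasing piece, and any $e'>e_*$ with $u_s(e')<v(e)$. For small $d$ and then small $c$, the theorem shows that *the ordinary mean stress of almost every solution at the rate $e$ exceeds that of every solution at the higher rate $e'$.*

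As an example, take the values $a=0.7$ and $b=0.002$ of Ref. [5]. Substituting $q_0=120$ in Eq. (12) gives $\theta\approx1.410$, $z_c\approx85.1$, $u_c\approx1.664$ and $e\approx199.7$. The two sides of Eq. (20) are $1.85$ and $1.67$, so the test is met. Also $q_*\approx170.9$ and $e_*\approx354$. For every $m$, therefore, $\sigma^m$ falls from $2.35$ to $2.07$ as $e$ rises from 200 to $e_*$. Over the same range the steady-state value rises from $1.82$ to $2.07$.

The law is simplest for small $b$. Fix $E=be$ in $(0,3a^2/2)$ and let $b\to0$. Then $bq\to X$, where $E=aX+4X^2$, and $\theta\to a/(2X)>1$. The left side of Eq. (20) diverges, so the whole range is covered, and

$$v\;\longrightarrow\;2a+\frac{a^2\big(a+\sqrt{a^2+16E}\big)}{4E}.\tag{23}$$

For $E\ll a^2$ this gives the power law $\sigma\propto e^{-1/m}$, while $v=3a$ at the upper end. By Eq. (8), the ordinary mean stress can therefore fall by an arbitrarily large factor as the rate increases.

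## VI. DISCUSSION AND CONCLUSIONS

The model has three distinct relations between stress and strain rate.

- At fixed $z$, the curve $S$ has a repelling branch of negative slope. It is the part of the bent surface of Ref. [5] on which $y$ is also stationary. It gives an exact counterpart of the unstable branch that was inferred there.
- The steady states have positive slope everywhere.
- The long-time flow stress follows Eq. (22), and this is the relation that a test at constant rate would record.

The origin of the negative slope in Eq. (22) is simple. Steady slip accumulates solute-carrying dislocations until it loses stability, and stick-slip motion depletes them. Their density is therefore held at $z_c$, and the mean mobile density must equal it. Since $z_c$ grows faster than $e$, the mean dislocation velocity $e/z_c$ falls. No knowledge of the sequence of stress drops is needed, which is why the law applies to periodic and aperiodic solutions alike.

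The result has limits. It is asymptotic, with $c\to0$ taken before $d\to0$, and we have not estimated $c_0(d)$ or $d_0$. In particular, we do not claim that the values $c=0.008$ and $d=10^{-4}$ of Ref. [5] lie in its range. The ordinary mean stress in the serrated range is bounded below rather than computed. We have not determined the flow curve at the lower rates where Eq. (19) fails, and spatial coupling is not included.

## APPENDIX

### 1. The sign of $\Gamma$

Let $q_0\le q<q_*$ and $z_c<z\le z_+$. Put

$$t=u/u_2,\qquad\Lambda=u_1/u_2,\qquad\vartheta=e/(zu_2),$$

so that $1\le\vartheta<\theta$.

At either fold, $\mathrm du_i/\mathrm dz=ag(x_i)$. Hence

$$\Big(\frac{\mathrm d\ln u_i}{\mathrm dz}\Big)^{-1}=z+\frac{a+2bx_i^2/(x_i+1)}{a\,g(x_i)}.$$

The right side increases with $x_i$, because $g$ is positive and decreasing for $x>1+\sqrt2$. So $\Lambda$ increases with $z$. Also $u_1>G(2,z)>a(1+z/6)$. Since $z_c$ increases and $\theta$ decreases with $q$, Eq. (20) at $q_0$ implies

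$$\ln\Lambda\ge\vartheta+(\vartheta-1)^{3/2}.\tag{A1}$$

The polynomial $x(x+1)(G-u_2)$ is a cubic with leading coefficient $2b$. It has a double root at $x_2$ and a third positive root. Therefore $G-u_2<2b(x-x_2)^2/x_2$ for $x>x_2$. We also have $u_2x_2\ge e$, and $u_2>4bx_2$ by the first formula of Eq. (12) applied at $x_2$. On $S_+$ these give

$$p_+-e>u_2(x-x_2)>u_2x_2\sqrt{\frac{u_2(t-1)}{2bx_2}}>e\sqrt{2(t-1)}.\tag{A2}$$

Up to a positive factor, $\Gamma$ equals

$$\int_1^\Lambda\Big(\frac1t-\frac1\vartheta\Big)\Big(\frac t\vartheta\Big)^{1/m}\Big[\frac e{e-p_-}+\frac e{p_+-e}\Big]\frac{\mathrm dt}t.$$

The first factor changes from positive to negative at $t=\vartheta$. Replacing a positive increasing factor by its value at $\vartheta$ can thus only increase the integral. We do this with $(t/\vartheta)^{1/m}$, and with $e/(e-p_-)$, which exceeds 1.

We have $\int_1^\Lambda(1/t-1/\vartheta)\,\mathrm dt/t=1-1/\Lambda-(\ln\Lambda)/\vartheta$, which is negative by Eq. (A1). So the stick term is less than $1-(\ln\Lambda)/\vartheta$. In the slip term we discard the negative part and use Eq. (A2), which bounds it by

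$$\int_1^\vartheta\frac{(\vartheta-t)\,\mathrm dt}{\vartheta\sqrt{2(t-1)}}\le\frac{(\vartheta-1)^{3/2}}\vartheta.$$

By Eq. (A1) the sum is negative. This proves Eq. (19).

### 2. The sign of $h'(0)$

Here $z=z_c$ and $\theta>1$. Primes on $\Delta$, $p$, $\tau$ and $W$ denote derivatives in $x$ along $S$, evaluated at $x=q\ge20$. From $\lambda^2+\tau\lambda+\Delta=0$ we get $h=\Delta/[(p-e)(\tau+\lambda)]$. Thus $h(0)>0$, and $h'(0)$ has the sign of

$$L=\frac{\Delta''}{2\Delta'}-\frac{p''}{2p'}-\frac{\tau'}\tau+\frac{\Delta'}{\tau^2}.$$

Put $s=az_c/b=qR(q)$, so that $2q^2<s<2q^2+12q$. We bound the four terms in turn.

*First term.* We have $\Delta=b^2W/[x(x+1)]$ with $W=2x^4+4x^3-sN(x)$. At $q$,

$$W=0,\qquad W'=\frac{4q^2(q+1)(q^2-3q-3)}{N}<4q^3,\qquad W''=24q^2+24q-2s>20q^2.$$

Hence

$$\frac{\Delta''}{2\Delta'}=\frac{W''}{2W'}-\frac{2q+1}{q(q+1)}>\frac1{2q}.$$

*Second term.* Equation (10) gives $p'=a+b(4q-2)+2b(1+s)/(q+1)^2>a+4bq$ and $p''<4b$. Since $a=\theta bR(q)>2bq$, we obtain $p''/(2p')<1/(3q)$.

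*Third term.* We have $\tau/b=2x+1+(x^2+s)/[x(x+1)]$, whose derivative at $q$ is less than 2. Its value there is $(2q^3-5q-1)/N$, which lies between $2q+4$ and $2q^3/N$. Hence $\tau'/\tau<1/(q+2)$.

*Fourth term.* The same formulas give

$$\frac{\Delta'}{\tau^2}>\frac{(q^2-3q-3)N}{q^5}>\frac1q-\frac5{q^2}.$$

Adding the four estimates,

$$L>\frac1q\Big[\frac16-\frac{3q+10}{q(q+2)}\Big].$$

The last fraction decreases with $q$ and equals $7/44<1/6$ at $q=20$. Therefore $h'(0)>0$.
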